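\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cj}[1]{\overline{#1}}
\newcommand{\SE}{\mathrm{SE}(3)}
\DeclareMathOperator{\nf}{nf}
\DeclareMathOperator{\dv}{div}

\title[Linkages of Nearly Minimal Size \ldots]{Linkages of Nearly Minimal Size With Prescribed Algebraic Trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that every bounded real algebraic curve of degree $d$ and
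  genus $g$, in the plane or in space, is the exact trajectory of a
  linkage with one degree of freedom and $O(d+g\log^2(g+1))$ revolute
  joints, and that $(3d+g-4)/4$ joints can be necessary. This
  determines the complexity of Kempe's Universality Theorem in every
  degree and genus up to a squared logarithm. An upper bound of the
  same form holds for bounded algebraic motions in terms of their dual
  quaternion degree.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A linkage draws a curve if this curve is the trajectory of a point on
one of its links. By Kempe's Universality Theorem
\cite{kempe,kapovich}, revolute joints suffice to draw any bounded
portion of an algebraic curve. In this article we determine, up to a
logarithmic factor, how many joints this takes. The answer is governed
by the sum of the degree and the genus of the curve.

The size of Kempe linkages has traditionally been measured in the
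degree $d$ alone. In the plane, the bound $O(d^4)$ of \cite{gao} was
lowered to the optimal $O(d^2)$ by Abbott \cite{abbott}, whose bound in
space is $O(d^3)$. Rational curves need far fewer joints. For plane
curves, a linear bound was found by Gallet et al.\ \cite{gallet}. Li,
Schicho and Schr\"ocker \cite{lss16} constructed the rational motion of
minimal dual quaternion degree with a prescribed trajectory. By
combining it with motion factorisation \cite{hegedus}, they showed
that $\frac92d-6c+1$ joints suffice for a bounded rational space curve
of circularity $c$ \cite{lss18}. These constructions rest on the
arithmetic of univariate polynomials, and we know of no earlier
subquadratic bound for the curves of any positive genus.

We will show that every bounded portion of a curve of degree $d$,
geometric genus $g$ and gonality $\gamma\le g+1$ is drawn by a linkage
with one degree of freedom and
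\begin{equation}
  \label{eq:main}
  O\bigl(\min\{d+g\log^2\gamma,\ d^2\}\bigr)
\end{equation}
joints. The implied constant is absolute, the linkage draws no other
points, and it is planar if the curve is planar. Conversely, for every
degree and every possible genus, some curve requires at least
$(3d+g-4)/4$ joints. Linear size is therefore not tied to rationality.
It is achieved for every fixed genus, and even whenever
$g\le d/\log^2d$. We also obtain the first bound in \eqref{eq:main}
when the entire motion of a link is prescribed.

The difficulty is that a curve of genus $g$ has only $O(g)$ moduli,
while its familiar equations, such as those of a plane model, involve
on the order of $g^2$ coefficients in general. We replace them by
equations between logarithmically many functions on the curve. The
idea of using several generators with relations of low degree comes
from the enumeration of number fields by Ellenberg and Venkatesh
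\cite{ellenberg}, Couveignes \cite{couveignes20a}, and Lemke Oliver
and Thorne \cite{lemke}. The closest earlier result is due to
Couveignes \cite[Theorem~1]{couveignes20b}. Over an infinite field, he
finds equations with $O((g+\gamma)\log^3\gamma)$ coefficients such
that \emph{one component} of their solution set is birational to the
given curve. (He also gives a description by power series, rather than
equations, with a squared logarithm.) A linkage built from such
equations could draw further components. Our equations have no
additional solutions and are shorter by a logarithmic factor. They are
obtained by a different argument, which does not use the
Alexander--Hirschowitz theorem. The passage from equations to planar
linkages is that of Kempe and of Kapovich and Millson
\cite{kempe,kapovich}.

Section~\ref{sec:model} fixes our conventions and explains how a
system of equations is turned into a spatial linkage.
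Section~\ref{sec:trajectories} contains the lower bound
(Theorem~\ref{th:lower}), the construction of short equations
(Theorem~\ref{th:short}), and the central results on curves
(Theorem~\ref{th:curve}) and motions (Theorem~\ref{th:motion}).

\section{The algebraic model of linkages and motions}
\label{sec:model}

All constants implied by $O(\cdot)$ are absolute, and logarithms are
to base two.

\subsection{Linkages}

A \emph{linkage} is a finite connected multigraph whose vertices are
called \emph{links} and whose edges are called \emph{joints}. One link
is the \emph{base}, and each joint carries a line in $\R^3$, its
\emph{axis}. A \emph{configuration} assigns a displacement
$\sigma_v\in\SE$ to each link $v$ such that the base receives the
identity and, for each joint between links $v$ and $w$, the maps
$\sigma_v$ and $\sigma_w$ agree at every point of the axis. Thus all
joints are revolute, and the axes are given in a reference
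configuration where every $\sigma_v$ is the identity. As usual,
collisions are disregarded. A linkage with $j$ joints has at most
$j+1$ links, so we only count joints.

The linkage has \emph{one degree of freedom} if its space of
configurations has dimension one, and it is \emph{planar} if all axes
are parallel. The \emph{trajectory} of a point $a$ on the link $v$ is
the set of points $\sigma_v(a)$, taken over \emph{all}
configurations. Likewise, the \emph{motion} of $v$ is the set of all
$\sigma_v\tau$, where the constant $\tau\in\SE$ accounts for the
choice of a moving frame.

\subsection{Algebraic curves and algebraic motions}

Consider an irreducible complex curve in affine three-space that is
defined over $\R$ and has infinitely many real points. We call the set
$K$ of its non-isolated real points a \emph{real algebraic curve}. Let
$X$ be the normalisation of the projective closure. The \emph{genus}
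$g$ of $K$ is the genus of $X$. The \emph{gonality} $\gamma$ is the
least degree of a non-constant complex rational function on $X$. We
have $\gamma\le g+1$ by Riemann--Roch, and $\gamma\ge2$ if $g\ge1$.

The coordinates are real rational functions $f_1,f_2,f_3$ on $X$. The
degree of their least common pole divisor $D$ is the \emph{degree} $d$
of the curve, and
\begin{equation}
  \label{eq:image}
  K=f\bigl(X(\R)\setminus D\bigr),\qquad f=(f_1,f_2,f_3).
\end{equation}
For $g=0$, this is the image of a rational parameterisation, as in
\cite{lss16,lss18}.

A dual quaternion $P+\eps Q$ with $P\ne0$ and $P\cj Q+Q\cj P=0$ acts
on a point $a\in\R^3$, regarded as a vectorial quaternion, by
\begin{equation}
  \label{eq:action}
  a\mapsto\frac{Pa\cj P+2P\cj Q}{P\cj P}.
\end{equation}
An \emph{algebraic motion} is an irreducible curve on the Study quadric
$P\cj Q+Q\cj P=0$ in $\P^7$ that is defined over $\R$, has infinitely
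many real points, and is not contained in the space $P=0$. Its
\emph{dual quaternion degree} is its degree in $\P^7$. Genus and
gonality refer to the normalisation $X$. The motion is \emph{bounded}
if $P$ has no zero on $X(\R)$, and we then identify it with the image
of $X(\R)$ in $\SE$.

We use two classical facts about a line bundle on a smooth projective
curve of genus $g$. If its degree is at least $2g$, it has no base
points and its first cohomology vanishes. If its degree is at least
$2g+2$, its complete linear system embeds the curve as an intersection
of quadrics \cite{saintdonat,fujita}.

\subsection{Elementary systems}

\begin{definition}
  An \emph{elementary system of size $N$} is a list of $N$ equations
  in real unknowns, each of the shape
  \begin{equation*}
    a+b=c,\qquad ab=c,\qquad\text{or}\qquad a=\kappa,
  \end{equation*}
  where $a,b,c$ are unknowns, not necessarily distinct, and
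  $\kappa\in\R$ is a constant.
\end{definition}

If a polynomial can be evaluated with $N\ge1$ additions and
multiplications, starting from the variables and arbitrary real
constants, its vanishing is expressed by $O(N)$ elementary equations.
The additional unknowns hold the intermediate results. They are
polynomials in the original unknowns.

\begin{proposition}
  \label{prop:linkage}
  Let an elementary system of size $N$ have a non-empty compact
  solution set $S$, and select at most three triples $(x,y,z)$ of its
  unknowns. There is a linkage with $O(N)$ joints whose configuration
  space is homeomorphic to a disjoint union of finitely many copies of
  $S$ and which has, for each selected triple, a point on a link whose
  position is always $(x,y,z)$. For positions of the shape $(x,y,0)$,
  the linkage can be chosen planar.
\end{proposition}

The proof uses \emph{frameworks}. These are finite graphs whose edges
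(bars) have prescribed positive lengths and some of whose vertices are
pinned to points of the plane $\C$. A \emph{realisation} is a
placement of the vertices in $\C$ that respects lengths and pins. We
need the following theorem of Kapovich and Millson \cite{kapovich}, in
the formulation of \cite[Theorem~4]{king}.

\emph{Let $F\colon\C^p\to\C$ be a polynomial in the variables and
  their conjugates, and let $\Omega\subset\C^p$ be compact. There is a
  framework with $p$ input vertices and one output vertex such that
  the output equals $F$ of the input in every realisation, and such
  that the realisations with input in $\Omega$ form a trivial finite
  covering of $\Omega$.}

\begin{proof}[Proof of Proposition~\ref{prop:linkage}]
  Choose $\rho\ge1$ that bounds the absolute values of all unknowns on
  $S$, and divide every unknown by $\rho$. An equation $ab=c$ turns
  into $ab=\rho^{-1}c$, which amounts to three elementary equations.
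  As the final linkage can be enlarged by the factor $\rho$, we may
  assume that all unknowns take values in $[-1,1]$. For each selected
  triple, append elementary equations that express
  \begin{equation}
    \label{eq:roof}
    \begin{gathered}
      w^2=9-z^2,\qquad w'^2=9-(z-1)^2,\\
      u_1=x-w,\qquad u_2=x+w,\qquad u_3=x+w'.
    \end{gathered}
  \end{equation}
  Since $w$ and $w'$ never vanish, the new solution set $S'$ consists
  of finitely many disjoint copies of $S$. All its coordinates lie in
  $[-9,9]$.

  We apply the quoted theorem to $\zeta+\cj\zeta$ on the circle
  $|\zeta|=5$, and to $a+b$, $ab$, $a+ib$ and $a+ib+i$ on
  $[-10,10]^2$. These five frameworks do not depend on the system. For
  each unknown, take a copy of the first one and connect its input to
  a pin at the origin by a bar of length $5$. The output vertex ranges
  over $[-10,10]$, and the realisations form a trivial finite covering
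  over $[-9,9]$. This vertex represents the unknown. For an equation
  $a+b=c$ or $ab=c$, take a copy of the corresponding framework and
  identify its inputs and its output with the vertices of $a$, $b$ and
  $c$. For an equation $a=\kappa$, pin the vertex of $a$ to $\kappa$.
  Identifying vertices just imposes equality of their positions.
  Hence we get a framework with $O(N)$ bars whose realisations form a
  trivial finite covering of $S'$.

  With the last two frameworks we add vertices at $x+iy$ for the
  planar statement, and at $u_j+iy$ and $u_j+iy+i$, $j=1,2,3$, for
  each triple. We join $u_j+iy$ and $u_j+iy+i$ by a bar of length one
  and call it the $j$-th \emph{carriage}. The realisations still form
  a trivial finite covering of $S'$. Every connected component of the
  framework contains a pin, for otherwise it could be translated
  freely. Now regard $\C$ as the first coordinate plane of $\R^3$,
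  each bar as a link, and the pins as belonging to the base. Where $l$
  links meet at a vertex, connect them by $l-1$ joints with vertical
  axis. This gives a planar linkage with $O(N)$ joints whose
  configurations are precisely the realisations. The planar statement
  follows.

  To leave the plane, attach to the three carriages of a triple the
  lines
  \begin{equation*}
    \ell_1=(u_1,*,0),\qquad \ell_2=(u_2,*,0),\qquad \ell_3=(u_3,*,1),
  \end{equation*}
  where the asterisk denotes a free coordinate. By \eqref{eq:roof},
  each of them has distance $3$ from $\ell=(x,*,z)$. In the reference
  configuration, we join a new link to the $j$-th carriage along
  $\ell_j$, for $j=1,2,3$, and connect these three links by two joints
  with axis $\ell$. In any configuration, this last axis is parallel
  to $\ell_1,\ell_2,\ell_3$ and equidistant from them. The points
  $(u_1,0)$, $(u_2,0)$, $(u_3,1)$ are not collinear, so it can only be
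  the line $(x,*,z)$. Conversely, exactly one rotation of each new
  link about $\ell_j$ brings the axis into this position. The three
  links then agree pointwise on it, because the carriages undergo
  translations with the same second component. Thus the configuration
  space is unchanged, and one point of the axis $\ell$ is always at
  $(x,y,z)$.
\end{proof}

\section{Algebraic curves as trajectories of linkages}
\label{sec:trajectories}

We first show that degree and genus both contribute to the necessary
number of joints. Then we construct linkages that nearly attain this
lower bound.

\subsection{Degree and genus of trajectories}
\label{sec:lower}

The genus of a curve of degree $d$ is at most $\binom{d-1}{2}$. The
following parameter count refines Abbott's quadratic lower bound
\cite{abbott} to each genus in this range.

\begin{theorem}
  \label{th:lower}
  Let $d\ge2$ and $0\le g\le\binom{d-1}{2}$. There is a plane real
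  algebraic curve $K$ of degree $d$ and genus $g$, bounded if $d$ is
  even, such that every linkage with a one-dimensional trajectory
  containing an arc of $K$ has at least $(3d+g-4)/4$ joints.
\end{theorem}

\begin{proof}
  Take $\lfloor d/2\rfloor$ distinct congruent concentric ellipses
  and, if $d$ is odd, a line through their centre. After a small
  perturbation, their union $K_0$ is a curve of degree $d$ with
  $l=\lceil d/2\rceil$ components whose only singularities are
  $\binom{d-1}{2}+l-1$ real nodes. By Brusotti's theorem
  \cite{brusotti,benedetti}, the nodes can be smoothed independently:
  Near $K_0$, the singular curves of degree $d$ form a union of smooth
  real hypersurfaces, one for each node, with normal crossings.

  Smooth $g+l-1$ nodes, among them $l-1$ nodes that connect all
  components, and keep the other $\binom{d-1}{2}-g$ nodes. The
  resulting curves have connected normalisation, so they are
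  irreducible of genus $g$. Those close to $K_0$ have infinitely many
  real points and, for even $d$, none at infinity. They form a real
  manifold of dimension
  \begin{equation*}
    \frac{d(d+3)}{2}-\binom{d-1}{2}+g=3d+g-1.
  \end{equation*}
  Normalise one coefficient of the equation to $1$. Suitable $3d+g-1$
  of the other coefficients are local coordinates on this manifold.
  We choose $K$ such that they are algebraically independent over
  $\mathbb{Q}$.

  The axes of a linkage with $j$ joints and the tracing point are
  defined over a subfield $\mathbb{F}\subset\R$ of transcendence
  degree at most $4j+3$. By the Tarski--Seidenberg theorem, the
  projection of the trajectory to the coordinate plane containing $K$
  is described by polynomial equations and inequalities over
  $\mathbb{F}$. It has no interior points, so a non-zero polynomial
  over $\mathbb{F}$ vanishes on it. If the trajectory contains an arc
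  of $K$, the equation of $K$ divides this polynomial, and its
  coefficients are algebraic over $\mathbb{F}$. Hence
  $3d+g-1\le4j+3$.
\end{proof}

\subsection{Short equations}
\label{sec:short}

By Proposition~\ref{prop:linkage}, small linkages come from small
elementary systems. These are provided by the next theorem.

\begin{theorem}
  \label{th:short}
  Let $X$ be a smooth, projective, geometrically irreducible real
  curve of genus $g$ and gonality $\gamma$. Let $f_1,\ldots,f_9$ be
  real rational functions on $X$ whose least common pole divisor $D$
  has degree at most $d$, where $d\ge1$. Then there is an elementary
  system of size $O(d+g\log^2\gamma)$ whose solution set is the image
  of an injective map $\psi$ on $X(\R)\setminus D$. The coordinates of
  $\psi$ are rational functions that are regular on
  $X(\R)\setminus D$, and $f_1,\ldots,f_9$ are among them.
\end{theorem}

We fix some notation for the proof. Write a complex function of degree
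$\gamma$ as $\varphi_1+i\varphi_2$ with real functions $\varphi_j$.
They have degree at most $2\gamma$, and one of them, say $\varphi_1$,
is not constant. Then $t\coloneqq1/(1+\varphi_1^2)$ is a real function
whose pole divisor $E$ contains no real point. Its degree $\lambda$
satisfies $2\le\lambda\le4\gamma$. Let $h$ be the least positive
integer with $h\lambda\ge4g$, and set
\begin{equation}
  \label{eq:parameters}
  \delta\coloneqq h\lambda\le4g+\lambda,\qquad
  k\coloneqq\lceil\log\lambda\rceil,\qquad
  m\coloneqq kh.
\end{equation}
Note that $m\lambda=k\delta\ge2$.

Let $H\coloneqq\cO_X(E)$, and consider the graded complex algebra
\begin{equation*}
  R=\bigoplus_{e\ge0}R_e,\qquad R_e\coloneqq H^0(X_\C,H^e),\qquad
  \dim R_e\le e\lambda+1.
\end{equation*}
The functions $1$ and $t$ define real sections $t_0,t_1\in R_1$
without common zero. For homogeneous elements $x_1,\ldots,x_l$ of $R$,
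we denote by $[x_1,\ldots,x_l]_e$ the part of degree $e$ of the
subalgebra $\C[t_0,t_1,x_1,\ldots,x_l]$.

Our first aim is to span all of $R_{10m}$ by monomials in only $O(k)$
elements. We begin with the corresponding statement for a finite
subscheme of~$X$.

\begin{lemma}
  \label{lem:interpolation}
  Let $q$ be a positive integer and $\Gamma$ an effective divisor on
  $X_\C$ of degree at most $q\delta/2$. Put $l\coloneqq2k+q$. There
  exist $x_1,\ldots,x_l\in R_h$ such that the restriction map
  $[x_1,\ldots,x_l]_{lh}\to H^0(\Gamma,H^{lh}|_\Gamma)$ is surjective.
\end{lemma}

\begin{proof}
  The statement depends only on the linear span of $t_0$ and $t_1$.
  For this proof we may therefore change its basis and assume that
  $t_0$ has no zero on $\Gamma$. We trivialise $H$ near $\Gamma$ by
  $t_0$ and write $t=t_1/t_0$. Since monomials can be filled up with
  powers of $t_0$, it suffices to span the algebra $\cO_\Gamma$ by
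  monomials of degree \emph{at most} $lh$.

  Write $\Gamma=\Gamma_1+\cdots+\Gamma_q$ with effective divisors of
  degree at most $\lceil\delta/2\rceil$. Their supports may overlap.
  The bundle $H^h(-\Gamma_i)$ has degree at least
  $\lfloor\delta/2\rfloor\ge2g$. Hence it has no base points, and the
  restriction $R_h\to\cO_{\Gamma_i}$ is surjective.

  Fix $i$. The algebra $A\coloneqq\cO_{\Gamma_i}$ is a product of
  algebras $\C[\zeta]/(\zeta^\mu)$. It is generated by a single
  element $\tau$, obtained by adding distinct constants to the local
  parameters of the factors. Moreover, $A$ is a quotient of the
  coordinate ring of the affine curve $t_0\ne0$, which is a free
  $\C[t]$-module of rank $\lambda$. By the Cayley--Hamilton theorem,
  $\tau$ satisfies a monic equation of degree $\lambda$ over $\C[t]$.
  In $A$, the element $t$ satisfies a monic equation over $\C$ of
  degree $\dim A\le h\lambda$. Thus $A$ is spanned by
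  \begin{equation*}
    \tau^a\,t^{hb}\,t^c,\qquad 0\le a,b<\lambda,\quad 0\le c<h.
  \end{equation*}
  Choose $x_1,\ldots,x_{2k}\in R_h$ that restrict to $\tau^{2^j}$ and
  $t^{h2^j}$, $0\le j<k$. Since $\lambda\le2^k$, the binary expansions
  of $a$ and $b$ show that $A$ is spanned by
  \begin{equation}
    \label{eq:monomials}
    t^cx^\alpha=t^cx_1^{\alpha_1}\cdots x_{2k}^{\alpha_{2k}},
    \qquad 0\le c<h,\quad\alpha\in\{0,1\}^{2k}.
  \end{equation}
  This spanning property is a Zariski open condition on
  $(x_1,\ldots,x_{2k})\in R_h^{2k}$, and we have seen that it can be
  met. Hence one choice serves for all $i$.

  Now pick $s_i\in H^0(H^h(-\Gamma_i))\subset R_h$ that generates
  $H^h(-\Gamma_i)$ at every point of $\Gamma$. Then
  $\cO_\Gamma/(s_i)=\cO_{\Gamma_i}$, and $s_1\cdots s_q=0$ in
  $\cO_\Gamma$. In the chain of ideals
  \begin{equation*}
    \cO_\Gamma\supset(s_1)\supset(s_1s_2)\supset\cdots\supset
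    (s_1\cdots s_q)=0,
  \end{equation*}
  the $i$-th quotient is an $\cO_{\Gamma_i}$-module generated by
  $s_1\cdots s_{i-1}$. Therefore the products of these generators with
  the monomials \eqref{eq:monomials} span $\cO_\Gamma$. Their degrees
  are less than $(q-1)h+h+2kh=lh$, and the claim follows with
  $x_{2k+i}\coloneqq s_i$.
\end{proof}

To pass from finite subschemes to the curve, we use a well-known
observation on linear spaces of matrices, see \cite{flanders}.

\begin{lemma}
  \label{lem:rank}
  Let $\beta\colon V\times U\to T$ be a bilinear map of
  finite-dimensional complex vector spaces, and let $y\in V$ maximise
  the rank of $\beta(y,\cdot)$. If $\beta(y,v)=0$, then
  $\beta(V,v)\subset\beta(y,U)$.
\end{lemma}

\begin{proof}
  Let $\beta(y,u_1),\ldots,\beta(y,u_\rho)$ be a basis of
  $\beta(y,U)$, and suppose that $\beta(y',v)$ lies outside this
  space. The vectors $\beta(y+\eta y',u_i)$ together with
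  $\beta(y',v)$ are linearly independent for $\eta=0$, hence also for
  small $\eta\ne0$. Because $\beta(y+\eta y',v)=\eta\beta(y',v)$, the
  map $\beta(y+\eta y',\cdot)$ then has rank greater than $\rho$, a
  contradiction.
\end{proof}

\begin{lemma}
  \label{lem:generation}
  There exist real sections $x_1,\ldots,x_{14k}\in R_h$ and
  $y_1,\ldots,y_{11}\in R_{6m}$ such that
  \begin{equation}
    \label{eq:generation}
    [x_1,\ldots,x_{14k},y_1,\ldots,y_{11}]_e=R_e
    \qquad\text{for all } e\ge10m.
  \end{equation}
\end{lemma}

\begin{proof}
  We first find complex sections for $e=10m$. Apply
  Lemma~\ref{lem:interpolation} with $q=2k$ to any effective divisor
  of degree $k\delta$. It gives $x_1,\ldots,x_{4k}\in R_h$ such that
  \begin{equation*}
    U\coloneqq[x_1,\ldots,x_{4k}]_{4m}
    \qquad\text{satisfies}\qquad \dim U\ge k\delta=m\lambda.
  \end{equation*}
  Set $T_0\coloneqq0$. For $j=1,\ldots,11$, choose $y_j\in R_{6m}$
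  such that the map
  \begin{equation}
    \label{eq:multiplication}
    U\to R_{10m}/T_{j-1},\qquad u\mapsto y_ju
  \end{equation}
  has the largest possible rank, and set
  $T_j\coloneqq T_{j-1}+y_jU$. Because of
  \begin{equation*}
    \dim R_{10m}\le10m\lambda+1<11\dim U,
  \end{equation*}
  one of the maps \eqref{eq:multiplication} has a non-zero element $v$
  in its kernel. By Lemma~\ref{lem:rank},
  \begin{equation}
    \label{eq:multiples}
    vR_{6m}\subset T_j\subset
    [x_1,\ldots,x_{4k},y_1,\ldots,y_{11}]_{10m}.
  \end{equation}
  Let $\Gamma$ be the divisor of zeros of $v\in R_{4m}$. The space
  $vR_{6m}$ is precisely the kernel of the restriction of $R_{10m}$ to
  $\Gamma$. As $\deg\Gamma=4k\delta$, we may apply
  Lemma~\ref{lem:interpolation} with $q=8k$. It gives $10k$ further
  elements $x_{4k+1},\ldots,x_{14k}\in R_h$ such that
  $[x_{4k+1},\ldots,x_{14k}]_{10m}$ restricts onto
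  $H^0(\Gamma,H^{10m}|_\Gamma)$. Together with \eqref{eq:multiples},
  this proves \eqref{eq:generation} for $e=10m$.

  This equality is a Zariski open condition on
  $R_h^{14k}\times R_{6m}^{11}$. The tuples of real sections are
  Zariski dense in that vector space, so one of them satisfies it as
  well. Finally, for $e\ge10m$, the sections $t_0,t_1$ give the exact
  sequence
  \begin{equation*}
    0\to H^{e-1}\to H^e\oplus H^e\to H^{e+1}\to0.
  \end{equation*}
  The bundle on the left has degree at least $2g$. Hence
  $R_{e+1}=t_0R_e+t_1R_e$, and \eqref{eq:generation} follows by
  induction.
\end{proof}

The last ingredient is the classical argument, going back to
Kronecker, that $r+1$ equations suffice in $r$ variables.

\begin{lemma}
  \label{lem:cutting}
  Let $W\subset\R^r$, and let $\mathcal G$ be a set of real
  polynomials that vanish on $W$. Suppose that, for every finite
  subset of $\R^r\setminus W$, some member of $\mathcal G$ has no zero
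  in it. Then $W$ is the common real zero set of $r+1$ members
  of~$\mathcal G$.
\end{lemma}

\begin{proof}
  Suppose that $i$ members have been chosen such that each irreducible
  component of their real zero set either lies in $W$ or has dimension
  at most $r-i$. This holds for $i=0$. On each component that is not
  contained in $W$, pick a point outside $W$. Choose the next member
  without a zero among these points. It cuts each of these components
  in an algebraic set of smaller dimension, so the assumption holds
  for $i+1$. For $i=r+1$, all components lie in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:short}]
  Division by $t_0^e$ identifies the real sections in $R_e$ with the
  space $L_e$ of real rational functions whose poles are bounded by
  $eE$. These functions are regular on $X(\R)$.
  Lemma~\ref{lem:generation} gives us $r\coloneqq14k+12$ functions
  \begin{equation*}
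    z=(z_1,\ldots,z_r)\coloneqq(t,x_1,\ldots,x_{14k},y_1,\ldots,y_{11}).
  \end{equation*}
  We assign to the corresponding indeterminates $Z_1,\ldots,Z_r$ the
  weights $1$, $h$ and $6m$, according to these three groups. The
  substitution $F\mapsto F(z)$ maps the real polynomials of weight at
  most $e$ into $L_e$, and onto $L_e$ if $e\ge10m$. We proceed in
  three steps.

  \emph{Step 1: Equations of low weight.} Let $I$ be the vector space
  of real polynomials $F$ of weight at most $20m$ with $F(z)=0$. We
  claim that $z$ is injective on $X(\R)$ and that
  $W\coloneqq z(X(\R))$ is the common real zero set of $I$.

  Choose a basis $\phi_0=1,\phi_1,\ldots,\phi_\nu$ of $L_{10m}$ and
  polynomials $\Phi_0=1,\Phi_1,\ldots,\Phi_\nu$ of weight at most
  $10m$ with $\Phi_i(z)=\phi_i$. Since $10m\lambda\ge2g+2$, the map
  $(\phi_0:\cdots:\phi_\nu)$ embeds $X$ as an intersection of real
  quadrics. In particular, $z$ is injective on $X(\R)$. Substituting
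  the $\Phi_i$ into one of these quadrics gives an element of $I$.
  Thus, if $\xi\in\R^r$ is a zero of $I$, there is a point
  $p\in X(\R)$ with $\Phi_i(\xi)=\phi_i(p)$ for all $i$. Each $z_j$
  lies in $L_{10m}$, say $z_j=\sum_ia_i\phi_i$. Then
  $Z_j-\sum_ia_i\Phi_i\in I$, whence $\xi_j=z_j(p)$. This proves the
  claim.

  \emph{Step 2: Equations that are cheap to evaluate.} A general
  element of $I$ has too many terms for our purpose. Order the
  monomials by weight and break ties lexicographically. Call a
  monomial $M$ \emph{standard} if $M(z)$ is not a linear combination
  of the functions $M'(z)$ with $M'<M$. Every polynomial $F$ has a
  unique \emph{normal form} $\nf F$, a linear combination of standard
  monomials with $(\nf F)(z)=F(z)$. The map $\nf$ is linear and does
  not increase the weight.

  There are at most $\dim L_e\le e\lambda+1$ standard monomials of
  weight at most $e$. The order is compatible with multiplication, so
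  every divisor of a standard monomial is standard. Hence these
  monomials can be computed successively with one multiplication each.
  We conclude that
  \begin{equation}
    \label{eq:cost}
    \text{a normal form of weight at most $e$ is evaluated in
      $O(e\lambda)$ operations.}
  \end{equation}

  For $c\in\R^r$, consider the polynomial
  \begin{equation*}
    F_c\coloneqq(1+c_1Z_1)^{20m}
    \Bigl(1+\sum_{j=2}^{14k+1}c_jZ_j\Bigr)^{20k}
    \Bigl(1+\sum_{j=14k+2}^{r}c_jZ_j\Bigr)^{3}
    =\sum_\alpha n_\alpha c^\alpha Z^\alpha.
  \end{equation*}
  Its weight is at most $58m$, and the integer $n_\alpha$ is positive
  whenever $Z^\alpha$ has weight at most $20m$. The polynomial
  \begin{equation}
    \label{eq:test}
    G_c\coloneqq F_c-\nf F_c
    =\sum_\alpha n_\alpha c^\alpha(Z^\alpha-\nf Z^\alpha)
  \end{equation}
  vanishes on $W$. By the product formula for $F_c$ and by
  \eqref{eq:cost}, it is evaluated in $O(r+m+m\lambda)=O(k\delta)$
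  operations.

  The differences $Z^\alpha-\nf Z^\alpha$ with $Z^\alpha$ of weight at
  most $20m$ span $I$. If $\xi\in\R^r\setminus W$, then one of them is
  non-zero at $\xi$ by Step~1. By \eqref{eq:test}, $G_c(\xi)$ is
  therefore a non-zero polynomial in $c$. Finitely many such
  polynomials are simultaneously non-zero for some $c$, so
  Lemma~\ref{lem:cutting} applies. It shows that $W$ is the real zero
  set of $r+1$ polynomials $G_c$. Their vanishing is expressed by an
  elementary system of size $O(rk\delta)=O(k^2\delta)$.

  \emph{Step 3: The prescribed functions.} Let $e$ be the least
  integer with $e\ge10m$ and $e\lambda\ge d+2g$. Then
  $e\lambda=O(d+k\delta)$. The divisor $eE-D$ is real and has degree
  at least $2g$. Hence there are non-zero real functions $v_1,v_2$ for
  which the divisors $\dv(v_j)+eE-D$ are effective and have disjoint
  supports. The functions $v_j$ and $u_{ij}\coloneqq v_jf_i$ lie in
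  $L_e$, so they are given by normal forms $V_j$ and $U_{ij}$ of
  weight at most $e$. We introduce unknowns $Y_1,\ldots,Y_9$ and
  append the equations
  \begin{equation}
    \label{eq:quotients}
    V_j(Z)\,Y_i=U_{ij}(Z),\qquad i=1,\ldots,9,\quad j=1,2.
  \end{equation}
  By \eqref{eq:cost}, this increases the size by $O(d+k\delta)$.

  Let $Z=z(p)$ with $p\in X(\R)$. As $p\notin E$, the smaller of the
  orders of $v_1$ and $v_2$ at $p$ equals the multiplicity of $p$ in
  $D$. If $p\notin D$, one of the $v_j(p)$ is non-zero, and
  \eqref{eq:quotients} has the unique solution $Y_i=f_i(p)$. If
  $p\in D$, both $v_j$ vanish at $p$. But the pole order of some $f_i$
  equals the multiplicity of $p$ in $D$, so some $u_{ij}(p)$ is
  non-zero, and \eqref{eq:quotients} has no solution. All remaining
  unknowns are polynomials in $Z$ and $Y$. Thus the solution set has
  the required form.

  The total size is $O(d+k^2\delta)$. If $g=0$, then $k$ and $\delta$
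  are bounded. If $g\ge1$, then $2\le\gamma\le g+1$, and
  \eqref{eq:parameters} gives $k=O(\log\gamma)$ and $\delta=O(g)$.
\end{proof}

\subsection{Linkage synthesis}
\label{sec:synthesis}

We can now prove the bound \eqref{eq:main}. For a bounded curve, the
ball in the next statement may be chosen to contain the whole curve.

\begin{theorem}
  \label{th:curve}
  Let $K\subset\R^3$ be a real algebraic curve of degree $d$, genus
  $g$ and gonality $\gamma$, and let $B$ be a closed ball such that
  $K\cap B$ is infinite. Then $K\cap B$ is the trajectory of a point
  in a linkage with one degree of freedom and
  \begin{equation*}
    O\bigl(\min\{d+g\log^2\gamma,\ d^2\}\bigr)
  \end{equation*}
  revolute joints. If $K$ is planar, the linkage can be chosen planar.
\end{theorem}

\begin{proof}
  If $K$ is planar, we choose coordinates such that the third one
  vanishes on $K$. By Proposition~\ref{prop:linkage}, it suffices to
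  give, for each of the two bounds, an elementary system of that size
  whose solution set is compact and one-dimensional and projects onto
  $K\cap B$ under three unknowns $Y=(Y_1,Y_2,Y_3)$.

  For the first bound, apply Theorem~\ref{th:short} to the coordinate
  functions $f_1,f_2,f_3$, with $f_4=\cdots=f_9=0$. If $B$ has centre
  $b$ and radius $\rho$, append the equation
  \begin{equation}
    \label{eq:ball}
    w^2=\rho^2-\Vert Y-b\Vert^2.
  \end{equation}
  Since $\Vert f\Vert$ tends to infinity at the real points of $D$,
  the set of $p\in X(\R)\setminus D$ with $f(p)\in B$ is compact. It
  is one-dimensional, and each of its points gives one or two
  solutions. Hence the solution set is compact and one-dimensional. By
  \eqref{eq:image}, it projects onto $K\cap B$.

  For the second bound, we use the classical description of a space
  curve by cylinders. Let $K_\C$ be the complex affine curve of $K$.
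  Consider a real direction $\omega$ that is not a point at infinity
  of $K_\C$. The lines of direction $\omega$ that meet $K_\C$ form the
  zero set of a real polynomial of degree at most $d$ in two linear
  forms. It is evaluated in $O(d^2)$ operations. A given point outside
  $K_\C$ lies on this cylinder only if $\omega$ belongs to a certain
  curve in the plane at infinity. By Lemma~\ref{lem:cutting}, four
  cylinders cut out the real points of $K_\C$.

  The isolated real points are singular, so there are at most
  $\binom{d-1}{2}$ of them. For each such point $a$, we append an
  equation $w_a^2=\Vert Y-a\Vert^2-\eta$, where $\eta>0$ is smaller
  than the squared distance from $a$ to $K$. Together with
  \eqref{eq:ball}, this gives a system of size $O(d^2)$. Its solution
  set is compact and projects onto $K\cap B$ with finite fibres.
\end{proof}

\begin{theorem}
  \label{th:motion}
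  Every bounded algebraic motion of dual quaternion degree $n$, genus
  $g$ and gonality $\gamma$ is the motion of a link in a linkage with
  one degree of freedom and $O(n+g\log^2\gamma)$ revolute joints. The
  configuration space is homeomorphic to a disjoint union of finitely
  many copies of $X(\R)$, where $X$ is the normalisation of the
  motion.
\end{theorem}

\begin{proof}
  Choose three non-collinear points $a_1,a_2,a_3$ in the moving frame.
  By \eqref{eq:action}, the nine coordinates of their trajectories are
  real rational functions on $X$ whose poles are bounded by the
  divisor of $P\cj P$. This divisor has degree $2n$ and contains no
  real point. Theorem~\ref{th:short} gives a system of size
  $O(n+g\log^2\gamma)$ whose solution set is homeomorphic to the
  compact space $X(\R)$. By Proposition~\ref{prop:linkage}, we obtain
  a linkage of that size whose configuration space consists of copies
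  of $X(\R)$. On links $v_1,v_2,v_3$, it has points that occupy the
  prescribed positions of $a_1,a_2,a_3$ in every configuration.

  We add a link $v$ that carries $a_1,a_2,a_3$, and connect it to each
  $v_i$ by a chain of three joints whose axes pass through $a_i$. The
  axis on $v$ is chosen arbitrarily. When $v$ follows the prescribed
  motion, the directions of this axis relative to $v_i$ form a
  semialgebraic set of dimension at most one. We choose the direction
  of the axis on $v_i$ outside this set, so that these two axes are
  never parallel. The middle axis is taken perpendicular to both.

  The chains force $a_1,a_2,a_3$ into their prescribed positions, and
  these determine the position of $v$. Conversely, given this
  position, each chain closes in exactly two ways, according to the
  two orientations of the common perpendicular of its outer axes. Both
  depend continuously on the configuration. Hence $v$ performs
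  precisely the given motion, and the new configuration space consists
  of eight copies of the old one.
\end{proof}

\begin{remark}
  Each connected component of the configuration space in
  Theorem~\ref{th:motion} is a circle, along which the linkage runs
  through one complete circuit of the motion without bifurcation. This
  applies in particular to the curvilinear translation along a bounded
  curve, for which $n=d$. For the same reason, the lower bound of
  Theorem~\ref{th:lower} carries over to motions.
\end{remark}

A bounded curve has even degree, because $D$ contains no real point.
Combining Theorems~\ref{th:lower} and~\ref{th:curve}, we arrive at the
following quantitative form of Kempe's theorem.

\begin{corollary}
  \label{cor:complexity}
  For even $d\ge2$ and $0\le g\le\binom{d-1}{2}$, let $J(d,g)$ be the
  least number of joints that suffices to draw every bounded real
  algebraic curve of degree $d$ and genus $g$ with one degree of
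  freedom. There is an absolute constant $C$ such that
  \begin{equation*}
    \frac{3d+g-4}{4}\le J(d,g)\le
    C\min\{d+g\log^2(g+1),\ d^2\}.
  \end{equation*}
  In particular, $J(d,g)$ is of exact order $d+g$ for
  $g\le d/\log^2d$, and also for $g\ge\eta d^2$ with fixed $\eta>0$.
  The same holds for plane curves and planar linkages.
\end{corollary}

\begin{example}
  Elliptic and hyperelliptic curves have gonality two. By
  Theorem~\ref{th:curve}, they are drawn with $O(d+g)$ joints, without
  a logarithmic factor. For a case with arbitrary moduli, take any
  smooth projective real curve $X$ of genus $g\ge1$ with real points.
  The divisor $hE$ of Section~\ref{sec:short} is very ample, so three
  general functions in $L_h$ map $X$ birationally onto a bounded space
  curve of degree $d=\delta$, where $4g\le d\le8g+4$. For these
  curves, the earlier bound $O(d^3)$ drops to $O(d\log^2d)$.
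\end{example}

\section{Discussion of results}
\label{sec:discussion}

The linear bounds for rational curves in \cite{gallet,lss18} and the
quadratic bound for plane curves in \cite{abbott} turn out to be the
two ends of one scale. In every degree and genus, the number of joints
needed in the worst case agrees with $d+g$ up to a squared logarithm.
Prescribing the full motion of a link obeys the same upper bound, with
the dual quaternion degree in place of the curve degree.

Our results concern the order of growth. The constants inherit the size
of the frameworks for addition and multiplication and are large. For
rational curves, the linkages of \cite{gallet,lss18} remain much
smaller.

The main question left open is whether the factor $\log^2\gamma$ can
be removed. In our proof, one logarithm counts the equations, and the
other comes from their degree. The lower bound only counts parameters
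and so cannot exceed the order $d+g$. It would also be interesting to
extend Lemma~\ref{lem:generation} to varieties of higher dimension,
with a view to small linkages with several degrees of freedom.

\end{document}
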